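\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\numberwithin{equation}{subsection}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CX}{\mathcal{X}}

\begin{document}

\title{Monodromy and truncated arcs in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}\label{intro}
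Consider a non-constant regular function $f$ on a smooth connected variety $X$ of dimension $d$ over an algebraically closed field $k$, and a closed point $x$ with $f(x)=0$ and $df(x)=0$. For $m\geq 1$ set
\begin{equation}
\CX_{m,x}=\{\gamma\in X(k[t]/t^{m+1})\,;\ f(\gamma)=t^m,\ \gamma(0)=x\}.
\end{equation}
When $k=\mathbb{C}$, a theorem of Denef and Loeser \cite{DL} relates these varieties to the Lefschetz numbers of the monodromy $M_x$ of the Milnor fiber $F_x$:
\begin{equation}\label{DL}
\chi_c(\CX_{m,x})=\Lambda(M_x^m).
\end{equation}
Hrushovski and Loeser \cite{HL} proved (\ref{DL}) without resolution of singularities, and suggested extending it to positive characteristic. In this paper we give such an extension, with the best possible bound on the characteristic in terms of the Milnor number.

From now on $k$ has characteristic $p>0$. Set $R=k[[t]]$ and $K=k((t))$. Let $G_K$ be the absolute Galois group of $K$ and $P_K$ its wild inertia subgroup. Fix $\varphi\in G_K$ whose image topologically generates $G_K/P_K$. We write $R\{z_1,\dots,z_j\}$ for the henselization of $R[z_1,\dots,z_j]$ at $(t,z_1,\dots,z_j)$, and set
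\begin{equation}
S_j=\Spec R\{z_1,\dots,z_j\},\qquad D_j=S_j\otimes_RK .
\end{equation}
The scheme $D_j$ plays the role of the open unit polydisc. \'Etale coordinates $z_1,\dots,z_d$ centered at $x$ turn $f$ into a function on $S_d$. Let $Y\subset D_d$ be defined by $f=t$, and put $F_x=Y\otimes_K\bar K$. For a prime $\ell\neq p$, the groups $H^i(F_x,\Qq_\ell)$ are the stalks at $x$ of the nearby cycles of $f$. We set
\begin{equation}
\Lambda(M_x^m)=\sum_i(-1)^i\tr(\varphi^m;H^i(F_x,\Qq_\ell)),
\end{equation}
and we call the monodromy tame if $P_K$ acts trivially on these groups. We shall say that \emph{the Denef--Loeser formula holds for $(f,x)$} if, for every $\ell\neq p$, the monodromy is tame and (\ref{DL}) is true for every $m\geq1$, including the multiples of $p$.

The closest earlier results concern the trace formula for the motivic Serre invariant, which is the counterpart of (\ref{DL}) for $m$ prime to $p$. Nicaise and Sebag \cite[Theorem 5.4]{NS} and Nicaise \cite{N1} prove it when there is a resolution all of whose multiplicities are prime to $p$. For proper varieties, Nicaise \cite{N2} treats curves and Smeets \cite{Sm} treats logarithmic good reduction. For polynomials of given degree, spreading out a resolution from characteristic zero handles all sufficiently large $p$. The mere existence of a resolution in characteristic $p$ is not enough, because components of multiplicity divisible by $p$ contribute differently to the two sides of (\ref{DL}).

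\subsection{}
Let $\mu(f)$ be the Milnor number, that is, the colength of the ideal of $\mathcal{O}_{X,x}$ generated by the partial derivatives $\partial_if=\partial f/\partial z_i$.

\begin{theo}\label{A}
If $\mu(f)<p$, the Denef--Loeser formula holds for $(f,x)$.
\end{theo}

The bound is sharp. For every $p$ the formula fails for some $f$ with $\mu(f)=p$, and for odd $p$ this happens in every dimension. Tameness is the easy part of the theorem, since it follows from Deligne's Milnor formula; for plane curves see also \cite{Ng}. The substance is the equality (\ref{DL}).

Theorem \ref{A} is deduced from a statement that allows non-isolated singularities. For $0\leq j\leq d$, the polar variety $\Gamma_j$ is the closure of the set
\[
\{f\neq0,\ \partial_{j+1}f=\dots=\partial_df=0\}.
\]
We call the coordinates \emph{admissible} if $x\notin\Gamma_0$ and if $\Gamma_j\cap\{f=z_1=\dots=z_{j-1}=0\}$ is finite near $x$ for $1\leq j\leq d$. Such coordinates exist as soon as $f$ is smooth outside $f^{-1}(0)$ near $x$ (Lemma \ref{adm}). For $0\le j<d$, let $F_j$ be the geometric generic fiber of $Y\to D_j$. Thus $F_0=F_x$, and $F_j$ is the Milnor fiber of a slice of codimension $j$.

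\begin{theo}\label{B}
Let $p$ be odd and let $\ell_0$ be a prime that generates $(\Zz/p)^\times$. Assume that, in some admissible coordinates,
\begin{equation}\label{betti}
\dim\tilde H^i(F_j,\Qq_{\ell_0})\leq p-2
\end{equation}
for all $i$ and all $1\leq j\leq d-1$. Assume also that the monodromy is tame for $\ell_0$, which is automatic if \textup{(\ref{betti})} holds for $j=0$. Then the Denef--Loeser formula holds for $(f,x)$.
\end{theo}

Here $p-2$ cannot be replaced by $p-1$. For polynomials, the same method gives a bound that involves no condition on the singularities.

\begin{theo}\label{C}
Let $f\in k[z_1,\dots,z_d]$ have degree $e$. If $p>e(e-1)^{d-1}$, the Denef--Loeser formula holds at every singular point of $f^{-1}(0)$.
\end{theo}

Tameness of the monodromy does not by itself imply (\ref{DL}), as we show in \ref{ex2}. We do not know whether it does for isolated critical points. Proposition \ref{section} proves that it does, however large $\mu(f)$ may be, if some smooth hypersurface section has Milnor number at most $p-2$.

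\subsection{}
The strategy is to compute both sides of (\ref{DL}) one coordinate at a time. In section \ref{sdisc} we prove a fixed point formula for tame sheaves on the disc. In section \ref{spoly} we iterate it, under the assumption that certain discriminants have tamely ramified roots. This assumption also yields Fubini's theorem for the Euler characteristics that occur, although that theorem is false in general in characteristic $p$. In section \ref{spolar} we apply the result to a double covering which detects $\CX_{m,x}$, and we show that a wild root of a discriminant would be visible in cohomology. In section \ref{siso} we add quadratic forms to $f$ so as to obtain slices with small Milnor number. Section \ref{sex} contains the counterexamples.

The use of polar varieties to study the monodromy goes back to L\^e and Teissier; see in particular L\^e's work \cite{Le} on fixed points. The double covering is J.~Robinson's device for defining a valuation ring by means of squares. We also rely on theorems of Deligne, Orgogozo, Kerz--Schmidt and H.~Kato, which are stated where they are needed. No resolution of $f$ is used. In characteristic zero all tameness conditions are vacuous, and the proofs of Theorem \ref{crit} and Lemma \ref{adm} give (\ref{DL}) for every $f$.

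\tableofcontents

\section{Preliminaries on tame sheaves and nearby cycles}

\subsection{}
Let $\fm=tR$ and let $\val$ be the valuation on $\bar K$ with $\val(t)=1$. A finite extension $L$ of $K$ is again a field of Laurent series over $k$, so whatever is defined or proved for $K$ applies to $L$. We write $L^t$ for its maximal tame extension. A nonzero polynomial over $L$ is \emph{tame} if it splits over $L^t$.

\begin{lem}\label{easy}\leavevmode
\begin{enumerate}
\item A nonzero limit of tame polynomials over $L$ of bounded degree is tame.
\item If $\ell_0$ generates $(\Zz/p)^\times$, every continuous representation of a pro-$p$ group on a $\Qq_{\ell_0}$-vector space of dimension at most $p-2$ is trivial.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), all the polynomials split over one finite tame extension $L'$, which is closed in $\bar L$. Suppose the limit has a root outside $L'$, and take a disc around it that misses $L'$. Each of the polynomials has constant valuation on this disc. Hence the limit vanishes on the whole disc, which is absurd. In (2), the image is a finite $p$-group, and the $p$-th cyclotomic polynomial is irreducible over $\Qq_{\ell_0}$.
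\end{proof}

\subsection{}
The closed points of $D_j$ have residue fields finite over $K$, and $D_j(L)=\fm_L^j$. The fiber of the projection $D_j\to D_{j-1}$ over a point of $\fm_L^{j-1}$ is $D_1\otimes_KL$.

Sheaves have coefficients in $A=\Zz/\ell^n$ or $\Qq_\ell$. Complexes are bounded and constructible, and a complex is called lisse if its cohomology sheaves are. A complex on an open subset of $D_j$ is \emph{tame} if, at every closed point, the wild inertia group of the residue field acts trivially on the cohomology of the stalk.

\begin{lem}\label{KS}
Let $\CL$ be a tame lisse sheaf on a dense open subset $U$ of $D_j$. Let $M\to S_j$ be a proper birational morphism, with $M$ regular, which is an isomorphism over $D_j$. Then $\CL$ is tamely ramified at every codimension one point of $M$.
\end{lem}

\begin{proof}
We may assume $A$ is finite. Let $V\to U$ be the Galois covering whose group is the monodromy group of $\CL$. Suppose that the inertia group along some divisor contains an element $g$ of order $p$. By \cite[Lemma 2.4]{KS}, if a Galois covering of prime degree of an open subset of a normal excellent local scheme ramifies along a divisor, then it ramifies on the normalization of some curve meeting that open subset. Apply this to $V\to V/\langle g\rangle$, on the normalization of $M$ in $V/\langle g\rangle$, localized at a closed point of the branch divisor. The generic point of the curve is a closed point of $V/\langle g\rangle$ with only one preimage in $V$. So $g$ lies in the decomposition group of a closed point of $U$. But these groups have order prime to $p$, since $\CL$ is tame.
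\end{proof}

\subsection{}\label{good}
Let $g\colon Z\to S$ be a morphism of finite type of noetherian $k$-schemes and let $\CF$ be a constructible sheaf of $\Zz/\ell^n$-modules on $Z$. Let $g_{(z)}$ be the morphism of strict localizations induced at a geometric point $z$. The theory of nearby cycles over general bases, due to Deligne and Orgogozo, shows that $Rg_{(z)*}\CF$ is bounded, constructible, and compatible with any base change followed by strict localization, in each of the following cases:
\begin{enumerate}
\item[(a)] $S$ is regular of dimension one;
\item[(b)] outside a closed subscheme quasi-finite over $S$, the morphism $g$ is smooth and $\CF$ is lisse.
\end{enumerate}
See \cite[2.1, 6.1 and 8.1]{O} and \cite[1.7 and 1.12]{I2}.

Let $\pi\colon Z\to D_j$ be a morphism and $\CF$ a complex of $\Zz/\ell^n$-modules on $Z$. We call $(\pi,\CF)$ \emph{good} if $R\pi_*\CF$ is bounded, constructible, and compatible with all finite base changes. Its stalks are then the cohomology of the geometric fibers. Goodness is stable under extensions of complexes and under composition of direct images. It can be checked after a finite \'etale covering of $D_j$. We call $\pi$ good if $(\pi,\Zz/\ell^n)$ is good for all $n$. In that case the complex $R\pi_*\Qq_\ell$ and its properties are obtained by passing to the limit. Smoothness is always understood up to passage to henselizations.

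\begin{lem}\label{lisse}
If $\pi$ is good, and smooth over an open subset $V$ of $D_j$, then $R\pi_*A$ is lisse on $V$.
\end{lem}

\begin{proof}
We may assume $A$ is finite. Let $\bar V$ be the normalization of $V$ in an algebraic closure of its function field, and let $i\colon\eta\to\bar V$ be the generic point. Then $Ri_*A=A$. By smooth base change, the inclusion $i'\colon Z_\eta\to Z_{\bar V}$ also satisfies $Ri'_*A=A$. Since $\pi$ is good, the pull-back of $R\pi_*A$ to $\bar V$ is therefore $Ri_*R\Gamma(Z_\eta,A)$, which is constant. Thus all specialization maps of $R\pi_*A$ on $V$ are isomorphisms.
\end{proof}

\subsection{}
Consider an isolated critical point of a function on a smooth variety of dimension $n+1$ over an algebraically closed field. The reduced cohomology $\Phi$ of the Milnor fiber is concentrated in degree $n$ \cite[2.10]{I1}. Deligne's Milnor formula \cite[XVI, 2.4]{SGA7} states that
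\begin{equation}\label{milnor}
\mu=\dim\Phi+\operatorname{Sw}\Phi ,
\end{equation}
where the Swan conductor $\operatorname{Sw}\Phi$ is a non-negative integer which vanishes exactly when the wild inertia acts trivially.

\section{A fixed point formula on the disc}\label{sdisc}

\subsection{}
A function on $\fm^j$ is \emph{cylindrical} if, for some $n$, it comes from a constructible function $h$ on the affine space $(\fm/t^{n+1}R)^j$. Its integral $\int h\,d\chi=\sum_cc\,\chi_c(h^{-1}(c))$ does not depend on $n$. For a complex $\CE$ of $\Qq_\ell$-sheaves on $D_j$ and $z\in\fm^j$, we set $h_\CE(z)=\tr(\varphi;\CE_z)$. Traces and ranks of complexes are alternating sums. When $j=1$ we write $H^\bullet(\CE)=H^\bullet(D_1\otimes\bar K,\CE)$.

\begin{prop}\label{disc}
Let $\CE$ be a tame complex on $D_1$ which is lisse outside a finite set of closed points, and let $\Sigma\subset\bar K$ be the corresponding set of geometric points. Except in \textup{(2)}, assume $A=\Qq_\ell$.
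\begin{enumerate}
\item Let $a\in\fm$ and let $r\geq1$ be an integer. Let $\Xi\subset k$ be the set of residues of those $(\alpha-a)/t^r$, $\alpha\in\Sigma$, that are integral. Then $h_\CE$ is constant on $a+t^r((k\setminus\Xi)+\fm)$.
\item If $\Sigma\subset K^t$, then $P_K$ acts trivially on $H^\bullet(\CE)$.
\item If $\Sigma\subset K^t$ and $h_\CE$ is cylindrical, then
\[
\tr(\varphi;H^\bullet(\CE))=\int_\fm h_\CE\,d\chi .
\]
The same holds for a formal difference of two such complexes, when only the difference of their trace functions is assumed to be cylindrical.
\item Let $\rho$ be the generic rank of $\CE$ and $\rho_\alpha$ its rank at $\alpha$. Then
\[
\chi(H^\bullet(\CE))=\rho-\sum_{\alpha\in\Sigma}(\rho-\rho_\alpha),\qquad
\chi(H^\bullet(\CE)^{P_K})=\rho-\sum_{\alpha\in\Sigma/P_K}(\rho-\rho_\alpha).
\]
\end{enumerate}
\end{prop}

\subsection{}\label{local}
We first recall the local structure of nearby cycles. Let $M\to S_1$ be a non-empty composition of blow-ups of closed points, such that $\{t=0\}$ and the closure of $\Sigma$ together form a strict normal crossings divisor. Let $E$ be the exceptional fiber. By proper base change, $H^\bullet(\CE)=H^\bullet(E,R\Psi\CE)$. A point of $E$ is \emph{marked} if it lies on the closure of $\Sigma$, a \emph{node} if it lies on two components of $\{t=0\}$, and \emph{ordinary} otherwise. For a component $E_i$ of $E$, let $E_i^\circ$ be the set of its ordinary points and $N_i'$ the prime-to-$p$ part of its multiplicity.

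Let $\CL$ be a tame lisse sheaf on $D_1\setminus\Sigma$, extended by zero. By Lemma \ref{KS} and Abhyankar's lemma, near each point of $E$ it is given by a representation $V$ of the Galois group of the Kummer coverings of the local coordinates. The computation of tame nearby cycles in \cite[I, 3.3]{SGA7} then describes $(R\Psi\CL)^{P_K}$ as follows.
\begin{enumerate}
\item[(i)] It vanishes at the marked points.
\item[(ii)] On $E_i^\circ$ it is a lisse sheaf of rank $N_i'\rk\CL$, tamely ramified at infinity.
\item[(iii)] At a node it is a finite sum of copies of the complex $\tau-1\colon V\to V$. Here $\tau$ is a topological generator of the subgroup of the Kummer group that fixes the roots of $t$. There is one copy if both multiplicities are $1$.
\end{enumerate}

Where the multiplicities are $1$, the group $P_K$ acts trivially on $R\Psi\CL$. Indeed, for finite $A$, the sheaf $\CL$ locally has a right resolution by direct images of constant sheaves on Kummer coverings, extended by zero over $\Sigma$, and these coverings are smooth or semistable curves over tame extensions of $R$. At an ordinary point $y$ of multiplicity $1$, the sheaf $\CL$ becomes constant after a tame extension of $K$. Hence $(R\Psi\CE)_y\simeq\CE_z$ for every $z$ specializing to $y$. At a marked point $y$ of multiplicity $1$ we have $(R\Psi\CE)_y\simeq\CE_\alpha$, where $\alpha\in\Sigma$ specializes to $y$.

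We shall also use the following fact. Let $u$ be an automorphism of a lisse $\Qq_\ell$-sheaf $\CF$, tamely ramified at infinity, on a smooth connected $k$-curve $U$. Then, for any $y\in U$,
\begin{equation}\label{GOS}
\tr(u;H_c^\bullet(U,\CF))=\chi_c(U)\,\tr(u;\CF_y).
\end{equation}
This is the Grothendieck--Ogg--Shafarevich formula applied to the generalized eigensheaves of $u$.

\subsection{Proof of Proposition \ref{disc}}
For (1), take the blow-up chart with coordinate $(z-a)/t^r$. The points of $\Aa^1_k\setminus\Xi$ in its special fiber are ordinary of multiplicity $1$. So $R\Psi\CE$ is lisse on this connected curve, and the trace of $\varphi$ on its stalks is constant. These stalks are the $\CE_z$.

For (2) and (3) we may assume $0\in\Sigma$. Choose $L=k((t^{1/e}))$ containing $\Sigma$, with $p\nmid e$. Choose an integer $N\geq 1$ at least equal to $\val(\alpha-\alpha')$ for all $\alpha\neq\alpha'$ in $\Sigma$. In (3), take $N$ so large that the trace function factors through $\fm/t^{N+1}R$. Starting from $S_1\otimes\mathcal{O}_L$, blow up $eN$ times in succession the points where the closure of $\Sigma$ meets the special fiber. This gives a model over $\mathcal{O}_L$ as in \ref{local}, with all multiplicities $1$. The components of $E$ correspond to the discs $\val(z-\alpha)\geq r$, with $\alpha\in\Sigma$ and $r\in\frac1e\Zz\cap(0,N]$. The group $P_K=P_L$ acts trivially on $E$ and on the sheaves $R^i\Psi\CE$. Since taking $P_K$-invariants is exact, (2) follows.

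The element $\varphi$ acts on $E$ and on $R\Psi\CE$, preserving the radii. A $\varphi$-stable disc with a center in $L$ has a center $a\in K$, namely the mean of the conjugates. On a stable component, $\varphi$ multiplies the coordinate $(z-a)/t^r$ by a root of unity, which is $1$ exactly when $r\in\Zz$. We compute the trace of $\varphi$ stratum by stratum.

Strata that are not $\varphi$-stable contribute $0$. At a fixed node, $\varphi$ preserves both branches and fixes the roots of unity. A lift of $\varphi$ to the Kummer coverings therefore commutes with $\tau$, and the contribution is $0$ by (iii). On a component where $\varphi$ acts non-trivially, let $U$ be the set of ordinary points that are not fixed. The direct image of $R\Psi\CE$ on $U/\varphi$ is lisse and tamely ramified, and $\varphi$ has trace $0$ on its stalks. So $U$ contributes $0$ by (\ref{GOS}).

There remains the set $E'$ of fixed points that are not nodes. By (\ref{GOS}),
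\begin{equation}\label{sum}
\tr(\varphi;H^\bullet(\CE))=\int_{E'}\tr(\varphi;(R\Psi\CE)_y)\,d\chi .
\end{equation}
This identity is additive in $\CE$. Specialization maps $\fm$ onto $E'$, and the integrand pulls back to $h_\CE$. This follows from \ref{local} at ordinary points, and from \ref{local} and the choice of $N$ at marked points. The preimage of an isolated point of $E'$ is a ball, which has Euler characteristic $1$. Any other connected component of $E'$ is an open subset of an affine line with coordinate $(z-a)/t^r$, $r\in\Zz$. The preimage of a constructible subset $C$ of it is $a+t^r(C+\fm)$, which has Euler characteristic $\chi_c(C)$. Thus (\ref{sum}) gives (3).

For (4), take any model over $R$ as in \ref{local}. By (i)--(iii) and (\ref{GOS}),
\[
\chi(H^\bullet(\CL)^{P_K})=\rk\CL\cdot\sum_iN_i'\chi_c(E_i^\circ).
\]
Taking for $\CL$ the constant sheaf shows that the last sum is $1-|\Sigma/P_K|$. Since $\CE$ is tame at the points of $\Sigma$, its restriction to $\Sigma$ contributes $\sum_{\alpha\in\Sigma/P_K}\rho_\alpha$. This proves the second formula. The first one follows by applying the second over a finite extension containing $\Sigma$, and using (2). \qed

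\section{Working over the polydisc}\label{spoly}

\subsection{}\label{setup}
By a Weierstrass polynomial we mean a monic $\delta_j\in R\{z_1,\dots,z_{j-1}\}[z_j]$ whose other coefficients lie in the maximal ideal. We call it \emph{tame} if $\delta_j(b,\cdot)$ is tame over $L$, for every finite extension $L$ of $K$ and every $b\in\fm_L^{j-1}$.

In this section $Z\to D_d$ is a finite morphism, $\pi_j\colon Z\to D_j$ are the induced morphisms, and $\CE_j=R\pi_{j*}A$. We assume that $\CE_d$ is tame. We also assume given $\delta_0=1$ and Weierstrass polynomials $\delta_1,\dots,\delta_d$ such that $\pi_j$ is smooth over $\{\delta_j\neq0\}$ for $0\leq j\leq d$.

\begin{lem}\label{push}
If $\delta_{j+1},\dots,\delta_d$ are tame, then $\pi_j$ is good and $\CE_j$ is tame. If moreover $j\geq1$, then $\pi_{j-1}$ is good.
\end{lem}

\begin{proof}
We may assume $A$ is finite. The first assertion is clear for $j=d$. Suppose it holds for some $j\geq 1$, and let $\CF$ be a cohomology sheaf of $\CE_j$. It is lisse on $\{\delta_j\neq0\}$ by Lemma \ref{lisse}, and tamely ramified along $\{t=0\}$ by Lemma \ref{KS}. After a tame extension of $R$ it is unramified along $\{t=0\}$, by Abhyankar's lemma. By purity of the branch locus, it then extends to a constructible sheaf on $S_j$ which is lisse outside $\{\delta_j=0\}$. This hypersurface is finite over $S_{j-1}$. So \ref{good}(b) shows that $\CF$ is good for the projection $D_j\to D_{j-1}$. Hence $\pi_{j-1}$ is good.

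In particular, the stalk of $\CE_{j-1}$ at a closed point $b$ is the cohomology of the restriction of $\CE_j$ to the disc over $b$. If $\delta_j$ is tame, Proposition \ref{disc}(2) shows that $\CE_{j-1}$ is tame, and the induction continues.
\end{proof}

\subsection{}\label{kato}
Call a class $\mathcal{V}$ in the Grothendieck group of constructible $\Ff_\ell$-sheaves on a $k$-variety $U$ \emph{negligible} if $\chi_c(U',\mathcal{V})=0$ for every morphism of varieties $U'\to U$. Such a class has rank $0$ everywhere. By proper base change, direct images with compact supports preserve negligible classes.

H.~Kato \cite[Theorem 0.2]{Ka} proves that two complexes on a variety have the same $\chi_c$, provided they have the same rank at every point and their pull-backs to every smooth curve have the same Swan conductors at all points of its compactification. Consequently, if $c\colon V\to U$ is finite \'etale of degree $\nu$ and its fiber over every $k((u))$-point of $U$ is tame, then $[c_*\Ff_\ell]-\nu[\Ff_\ell]$ is negligible.

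\begin{theo}\label{poly}
Take $A=\Qq_\ell$. If $\delta_1,\dots,\delta_d$ are tame and $h_{\CE_d}$ is cylindrical, then
\[
\tr(\varphi;H^\bullet(Z\otimes\bar K,\Qq_\ell))=\int_{\fm^d}h_{\CE_d}\,d\chi .
\]
\end{theo}

\begin{proof}
The function $h_{\CE_d}$ has integer values and comes from a function $g_{dn}$ on $(\fm/t^{n+1}R)^d=\Aa^{dn}$. The coordinates on this space are the coefficients of $z_j=\sum_{r=1}^nz_{j,r}t^r$, which we order lexicographically. Let $q\colon\Aa^i\to\Aa^{i-1}$ forget the last coordinate, and define $g_{i-1}$ inductively as the integral of $g_i$ along the fibers of $q$. For a constructible function $g=\sum n_a1_{U_a}$, put $[g]=\sum n_a[\Ff_{\ell,U_a}]$. We prove by descending induction on $i$ that
\begin{equation}\label{neg}
Rq_![g_i]-[g_{i-1}]\quad\text{is negligible.}
\end{equation}

Suppose (\ref{neg}) is known for all $i>jn$. Comparing ranks, we see that for $j\leq j'<d$ the function $g_{j'n}$ is the integral of $g_{(j'+1)n}$ with respect to $z_{j'+1}\in\fm$. By Lemma \ref{push} and Proposition \ref{disc}(3), it follows that
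\begin{equation}\label{gh}
g_{jn}=h_{\CE_j}.
\end{equation}
For $j=0$ this proves the theorem, since (\ref{neg}) also gives $g_0=\int g_{dn}\,d\chi$.

Now let $i=(j-1)n+r$ with $1\leq r\leq n$, and assume (\ref{neg}) for larger indices. A point of $\Aa^i$ consists of truncated series $b=(z_1,\dots,z_{j-1})$ and $a=\sum_{r'<r}z_{j,r'}t^{r'}$, together with $\xi=z_{j,r}$. Let $\gamma=\deg\delta_j$, and expand
\begin{equation}\label{exp}
\delta_j(b,a+\xi t^r)=\sum_{\nu\geq0}Q_\nu t^\nu .
\end{equation}
Each $Q_\nu$ is a polynomial on $\Aa^i$ of degree at most $\nu$, and the coefficient of $\xi^\gamma$ in $Q_{r\gamma}$ is $1$. Let $\Xi\subset\Aa^i$ be the constructible set whose intersection with each fiber of $q$ is the zero set of the first $Q_\nu$ that does not vanish identically on this fiber. Over a $k$-point, this is the finite set of Proposition \ref{disc}(1) attached to the roots of $\delta_j(b,\cdot)$. By (\ref{gh}), the function $g_i$ is therefore constant on each fiber of $q$ outside $\Xi$.

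So $g_i$ is the sum of a function pulled back from $\Aa^{i-1}$, for which the analogue of (\ref{neg}) is clear, and of a function supported on $\Xi$. The latter is a linear combination of characteristic functions of subvarieties of $\Xi$ which, up to universal homeomorphism, are finite \'etale over subvarieties of $\Aa^{i-1}$. By \ref{kato}, it is enough to show that the points of $\Xi$ above a $k((u))$-point $c$ of $\Aa^{i-1}$ are tame.

These points are the roots of the first nonzero polynomial $Q_{\nu_0}(c,\xi)$. Let $C\geq 0$ bound the orders of the poles of the coordinates of $c$, and substitute $t=u^N$ with $N>C$. Then $L=k((u))$ becomes a finite extension of $K$, and $a$ and the coordinates of $b$ lie in $\fm_L$. Hence the polynomial
\[
u^{-N\nu_0}\delta_j(b,a+\xi u^{Nr})\in L[\xi]
\]
is tame. By (\ref{exp}), it is congruent to $Q_{\nu_0}(c,\xi)$ modulo $u^{N-C(\nu_0+1)}$. Letting $N\to\infty$, we conclude by Lemma \ref{easy}(1).
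\end{proof}

\section{Polar varieties and tame discriminants}\label{spolar}

\subsection{A criterion}
Fix admissible coordinates, and let $\pi_j\colon Y\to D_j$ be the projections. For $j\geq1$, the closure in $S_d$ of the non-smooth locus of $\pi_j$ lies over $\Gamma_j$, so it is finite over $S_{j-1}$. Away from $t=0$ it is defined by $d-j+1$ equations, so its components have dimension at least $j=\dim S_{j-1}$. Its image in $S_j$ is therefore the zero set of a Weierstrass polynomial $\delta_j$. Since $Y$ is smooth over $K$, we are in the situation of \ref{setup} with $Z=Y$. We call $\delta_1,\dots,\delta_d$ the \emph{discriminants} of $f$.

\begin{theo}\label{crit}
If $p$ is odd and the discriminants are tame, the Denef--Loeser formula holds for $(f,x)$.
\end{theo}

\begin{proof}
Let $\ell\neq p$. The monodromy is tame by Lemma \ref{push} with $j=0$. Fix $m\geq1$ and set
\[
Q(s)=(s-t^m)^2-t^{2m+1}=(s-s_+)(s-s_-),\qquad s_\pm=t^m\pm t^{m+1/2}.
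\]
Let $B=t^m+t^{m+1}R$ and $s\in\fm$. If $s\notin B$, then $Q(s)$ is a nonzero square in $K$. If $s\in B$, it has odd valuation. So $\varphi$ has $2-2\cdot1_B(s)$ fixed points among the solutions of $w^2=Q(s)$.

Let $W\to D_d$ be the double covering $w^2=Q(f)$. The morphism $W\to D_j$ is smooth except at points where $f=s_\pm$ and $\partial_{j+1}f=\dots=\partial_df=0$. For $W$ we may thus use the product of the two polynomials obtained from $\delta_j$ by substituting $s_+$ and $s_-$ for $t$. This product is defined over $R$. It is tame, because for any finite extension $L$ of $K$ the substitution $t\mapsto s_\pm$ makes $L(t^{1/2})$ a finite extension of $K$, and $L(t^{1/2})$ is tame over $L$. Theorem \ref{poly} now gives
\begin{equation}\label{one}
\tr(\varphi;H^\bullet(W\otimes\bar K,\Qq_\ell))=2-2\chi_c(\CX_{m,x}).
\end{equation}

We compute the same trace using $f\colon D_d\to D_1$. Let $s$ be the coordinate on $D_1$. By \ref{good}(a), the complex $\CG=Rf_*\Qq_\ell$ is pulled back from the henselization of $\Aa^1_k$ at $0$, and it is compatible with finite base change. It is lisse outside $0$ and has stalk $\Qq_\ell$ at $0$. Its stalk at a nonzero $s\in\fm_L$ is the cohomology of $F_x$, on which $G_L$ acts through the embedding $K\to L$ given by $t\mapsto s$. This embedding respects wild inertia, and on tame inertia it induces raising to the power given by the ramification index. So $\CG$ is tame, and $h_\CG(s)=\Lambda(M_x^{\val(s)})$ for $s\neq0$.

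The direct image of $\Qq_\ell$ under $W\to D_1$ is $\CG'=\CG\otimes c_*\Qq_\ell$, where $c$ is the covering $w^2=Q(s)$. It is tame and lisse outside $\{0,s_+,s_-\}$, and
\[
h_{\CG'}-2h_\CG=-2\Lambda(M_x^m)\,1_B .
\]
Also $H^\bullet(\CG)=H^\bullet(D_d\otimes\bar K,\Qq_\ell)=\Qq_\ell$. Proposition \ref{disc}(3) therefore gives
\begin{equation}\label{two}
\tr(\varphi;H^\bullet(W\otimes\bar K,\Qq_\ell))-2=-2\Lambda(M_x^m).
\end{equation}
Comparing (\ref{one}) with (\ref{two}), we obtain (\ref{DL}).
\end{proof}

\subsection{Proof of Theorem \ref{B}}
By Theorem \ref{crit}, it suffices to show that the discriminants are tame. We argue by descending induction, with coefficients $\Qq_{\ell_0}$. Let $1\leq j\leq d$ and assume that $\delta_{j+1},\dots,\delta_d$ are tame. By Lemma \ref{push}, the morphisms $\pi_j$ and $\pi_{j-1}$ are good and $\CE_j$ is tame.

Let $b\in\fm_L^{j-1}$, and let $\Sigma$ be the set of roots of $\delta_j(b,\cdot)$. We must prove that $\Sigma\subset L^t$. By density and Lemma \ref{easy}(1), we may assume $\delta_{j-1}(b)\neq0$. Then the fiber $Y_b$ is smooth over $L$, and by Lemma \ref{lisse} it has the same Betti numbers as $F_{j-1}$. It follows that
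\begin{equation}\label{triv}
P_L\text{ acts trivially on }H^\bullet(Y_b\otimes\bar L,\Qq_{\ell_0}).
\end{equation}
For $j\geq2$ this comes from (\ref{betti}) and Lemma \ref{easy}(2), and for $j=1$ from the tameness of the monodromy. If $j=d$, then $Y_b$ is \'etale over $L$ and $\Sigma$ is its set of geometric points, so we are done.

Assume $j<d$ and set $n=d-1-j$. Let $\CE$ be the restriction of $\CE_j$ to the disc over $b$. It is the direct image of $\Qq_{\ell_0}$ under the function $z_j$ on $Y_b$. This function has fibers of dimension $n$ and finitely many critical points, and $\Sigma$ is the set of its critical values. For a geometric critical point $y$, let $\mu_y$ be the Milnor number and $\Phi_y$ the space of vanishing cycles.

Repeat the proof of Lemma \ref{lisse} over the whole disc. The cone of $A\to Ri'_*A$ is now supported at the critical points, where its stalks are the vanishing cycles. For $\alpha\in\Sigma$ we obtain a distinguished triangle
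\begin{equation}\label{tri}
\CE_\alpha\longrightarrow\CE_\eta\longrightarrow\bigoplus_{z_j(y)=\alpha}\Phi_y[-n]\longrightarrow\CE_\alpha[1].
\end{equation}
Here $\CE_\eta$ has the cohomology of $F_j$. The fiber over $\alpha$ is a limit of affine varieties of dimension $n$, so $H^{n+1}(\CE_\alpha)=0$ by Artin's vanishing theorem. Thus $\Phi_y$ is a quotient of $\tilde H^n(F_j,\Qq_{\ell_0})$, and it has dimension at most $p-2$. By Lemma \ref{easy}(2) and (\ref{milnor}),
\[
1\leq\mu_y=\dim\Phi_y<p .
\]

The number $\mu_y$ is the length at $y$ of the critical scheme over $\bar L$, so it is divisible by the inseparable degree of $y$ over $L$. Hence the elements of $\Sigma$ are separable over $L$. Furthermore, (\ref{tri}) shows that $(-1)^n(\rho-\rho_\alpha)>0$ for every $\alpha\in\Sigma$. By (\ref{triv}), the two Euler characteristics in Proposition \ref{disc}(4) are equal. This is possible only if $P_L$ fixes every element of $\Sigma$. Therefore $\Sigma\subset L^t$. \qed

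\subsection{Proof of Theorem \ref{C}}
We begin with the existence of admissible coordinates.

\begin{lem}\label{adm}
If $f$ is smooth outside $f^{-1}(0)$ near $x$, a general linear change of any system of \'etale coordinates at $x$ is admissible.
\end{lem}

\begin{proof}
Shrink $X$ so that $x$ is the only zero of the coordinates and $df$ does not vanish on $\{f\neq0\}$. Let $\mathcal{N}\subset X\times\mathbb{P}^{d-1}$ be the closure of the graph of $[df]$ over $\{f\neq0\}$. Then $\mathcal{N}_0=\mathcal{N}\cap\{f=0\}$ has dimension $d-1$. Away from $x$, it maps quasi-finitely to the space of pairs $(z,\xi)\in(\Aa^d\setminus0)\times\mathbb{P}^{d-1}$. The orbits of $\mathrm{GL}_d$ on this space are $\{\xi(z)\neq0\}$ and $\{\xi(z)=0\}$. The subvariety
\[
V_j=\{z_1=\dots=z_{j-1}=0,\ \xi_{j+1}=\dots=\xi_d=0\}
\]
meets each orbit in codimension $d-1$, because $\xi(z)=\xi_jz_j$ does not vanish identically on it. By the dimension statement of Kleiman's theorem \cite{Kl}, which holds in all characteristics, a general translate of $V_j$ has finite preimage in $\mathcal{N}_0$. In the corresponding coordinates, every point other than $x$ of $\Gamma_j\cap\{f=z_1=\dots=z_{j-1}=0\}$ lies under this preimage.
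\end{proof}

Let $f$ be as in Theorem \ref{C}. Since $f^{-1}(0)$ has a singular point, $e\geq2$ and $p$ is odd. Suppose that $f$ is non-constant on a component of its critical locus. By B\'ezout's theorem this component has degree at most $(e-1)^{d-1}$. A suitable linear section of it contains an irreducible curve on which $f$ is non-constant, of degree at most $e(e-1)^{d-1}<p$. This is impossible, because $df=0$ on that curve. So Lemma \ref{adm} provides admissible linear coordinates.

For $b\in\fm_L^{j-1}$, the roots of $\delta_j(b,\cdot)$ are $z_j$-coordinates of isolated solutions of the system $f=t$, $\partial_{j+1}f=\dots=\partial_df=0$ in the variables $z_j,\dots,z_d$. By B\'ezout's theorem they have degree at most $e(e-1)^{d-j}<p$ over $L$. Hence they lie in $L^t$, and Theorem \ref{crit} applies. \qed

\section{Proof of Theorem \ref{A}}\label{siso}

\subsection{Stabilization}
In characteristic $p$ the Milnor numbers of hyperplane sections are hard to control directly. We shall instead take sections of the function $f+uv$ on $X\times\Aa^2$, at the point $x'=(x,0,0)$.

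\begin{lem}\label{susp}
The functions $f$ and $f+uv$ have the same numbers $\chi_c(\CX_{m,x})$. The reduced cohomology of their Milnor fibers is the same $G_K$-module, up to a shift of degree by $2$.
\end{lem}

\begin{proof}
The group $\Gm$ acts on $\CX_{m,x'}$ by $(u,v)\mapsto(\lambda u,\lambda^{-1}v)$, with fixed locus $\CX_{m,x}$. This gives the first assertion.

Let $\mathcal{Q}\subset X_R\times\mathbb{P}^2$ be the conic bundle $uv=(t-f)w^2$, with projection $\rho$ to $X_R$. It is smooth over $R$ at all points of $\rho^{-1}(x)$ other than $x'$. We have $\rho_*\Qq_\ell=\Qq_\ell$ and $R^1\rho_*\Qq_\ell=0$. The kernel of the surjective trace map $R^2\rho_*\Qq_\ell\to\Qq_\ell(-1)$ is the constant sheaf $\Qq_\ell(-1)$ on $\{f=t\}$. Constant sheaves on $X_R$ have no vanishing cycles, and vanishing cycles commute with $R\rho_*$. The second assertion follows.
\end{proof}

Let $p$ be odd and let $z$ be a function vanishing at $x$. On the smooth hypersurface $v=u+2\sqrt{-1}\,z$ we have
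\begin{equation}\label{slice}
f+uv=f+z^2+(u+\sqrt{-1}\,z)^2 .
\end{equation}
This section has the same Milnor number, and the same corank of the Hessian, as $f+z^2$.

\begin{lem}\label{flag}
Let $p$ be odd and $\mu(f)\leq p-2$. For some $n$ there are \'etale coordinates on $X\times\Aa^{2n}$ such that the restrictions of $f+u_1v_1+\dots+u_nv_n$ to all the subspaces $\{z_1=\dots=z_j=0\}$ have Milnor number at most $p-2$.
\end{lem}

\begin{proof}
We use induction on the corank of the Hessian. If it is $0$, diagonalize the Hessian; then all the Milnor numbers are $1$. Otherwise, let $z$ be a general linear form. The function $f+z^2$ has smaller corank, and $\mu(f+z^2)\leq\mu(f)$ by semicontinuity. Apply the induction hypothesis to the section (\ref{slice}), and take $v-u-2\sqrt{-1}\,z$ as first coordinate.
\end{proof}

\subsection{Isolated critical points with a small section}

\begin{prop}\label{section}
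Let $p$ be odd and let $\ell_0$ generate $(\Zz/p)^\times$. Assume that $\mu(f)$ is finite, that the monodromy is tame for $\ell_0$, and that $\mu(f|_H)\leq p-2$ for some smooth hypersurface $H$ through $x$. Then the Denef--Loeser formula holds for $(f,x)$.
\end{prop}

\begin{proof}
Let $f_j$ denote the restriction of $f$ to $\{z_1=\dots=z_j=0\}$. By Lemma \ref{flag} applied to $f|_H$, and by Lemma \ref{susp}, we may assume that $\mu(f_j)\leq p-2$ for all $j\geq1$. We check the hypotheses of Theorem \ref{B}.

Clearly $x\notin\Gamma_0$. For $j\geq1$, consider the germ
\[
\{z_1=\dots=z_{j-1}=0,\ \partial_{j+1}f=\dots=\partial_df=0\}.
\]
Its intersection with $\{z_j=0\}$ has length $\mu(f_j)<p$. So it is a complete intersection curve, and $z_j$ has order less than $p$ on each branch. In particular $dz_j\neq0$ on each branch. The function $\partial_jf$ is nonzero on each branch, because $\mu(f_{j-1})$ is finite. Hence $df=\partial_jf\,dz_j\neq0$, and $f$ vanishes identically on no branch. The coordinates are thus admissible.

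For $1\leq j<d$, the morphism $\{f=t\}\to S_j$ is smooth outside a subscheme finite over $S_j$. So $\pi_j$ is good by \ref{good}(b). Its fiber over $0\in\fm^j$ is smooth and is the Milnor fiber of $f_j$. By Lemma \ref{lisse} and (\ref{milnor}), the reduced cohomology of $F_j$ has dimension at most $\mu(f_j)$. This proves (\ref{betti}).
\end{proof}

\subsection{End of the proof}
Assume $\mu(f)<p$, and first let $p$ be odd. Choose $\ell_0$ generating $(\Zz/p)^\times$. If the Swan conductor in (\ref{milnor}) were positive, we would have $\dim\Phi\leq p-2$, contradicting Lemma \ref{easy}(2). So the monodromy is tame for $\ell_0$.

There is a function $z$ vanishing at $x$ with $\mu(f+z^2)\leq p-2$. Indeed, one may take $z=0$ unless $\mu(f)=p-1$, and that case is Lemma \ref{drop} below. By (\ref{slice}) and Lemma \ref{susp}, Proposition \ref{section} applies to $f+uv$. Lemma \ref{susp} then gives the result for $f$.

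If $p=2$, then $\mu(f)=1$ and the quadratic part of $f$ is non-degenerate. So $f=\sum u_iv_i$ in suitable \'etale coordinates, and Lemma \ref{susp} reduces us to $f=uv$. In this case $\Gm$ acts on $\CX_{m,x}$ without fixed points, and the cohomology of $F_x$ is that of $\Gm$ with trivial Galois action. Both sides of (\ref{DL}) vanish. \qed

\begin{lem}\label{drop}
If $p$ is odd and $\mu(f)=p-1$, there is a function $z$ vanishing at $x$ with $\mu(f+z^2)<p-1$.
\end{lem}

\begin{proof}
A finite Milnor number depends only on a finite jet, so we may work with formal series. By the splitting lemma we may assume that $f\in k[[x_1,\dots,x_c]]$ has order at least $3$, with $c\geq1$. If $c=1$, take $z=x_1$. Let $c\geq2$, and suppose that no linear form $z$ has the required property.

Put $y_i=\partial f/\partial x_i$ and $\psi=\sum x_iy_i$. The ring $k[[x]]$ is free of rank $p-1$ over $k[[y]]$. For nonzero $a\in k^c$, let $C_a$ be the preimage of the line $y=\lambda a$, with parameter $\lambda$, and let $z=\sum a_ix_i$. The critical scheme of $f-\varepsilon z^2/2$ is $C_a\cap\{\lambda=\varepsilon z\}$. For general $\varepsilon$ its length is the sum of $\min(\ord\lambda,\ord z)$ over the branches of $C_a$, counted with multiplicities. The sum of the $\ord\lambda$ is $p-1$. Our assumption thus gives $\ord z\geq\ord\lambda$ on every branch.

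Since $\psi=\lambda z$ on $C_a$, the $i$-th coefficient of the characteristic polynomial of $\psi$ over $k[[y]]$ vanishes to order at least $2i$ on every line. So it lies in $(y)^{2i}$. Hence $v(\psi)\geq2$ for every extension $v$ of the $(y)$-adic valuation to the fraction field of $k[[x]]$.

The field extension has degree less than $p$, so it is separable and tamely ramified at $v$. The derivations $y_l\,\partial/\partial y_i$ therefore extend to it, and they do not decrease $v$. Let $\theta=\sum y_l\,\partial/\partial y_l$. It induces the zero derivation on the residue field of $v$. Applying this to the units $g^n/y_1^{nv(g)}$, with $n$ the ramification index, we see that the residue of $\theta g/g$ is the class of $v(g)$ modulo $p$, for every $g\neq0$. On the other hand, the matrix $(\partial x_l/\partial y_i)$ is the inverse of the Hessian, so it is symmetric. Therefore
\[
x_i+\theta x_i=\partial\psi/\partial y_i ,
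\]
and this element has valuation at least $1$.

Choose $i$ with $v(x_i)$ minimal. As $y_l\in(x)^2$, we have $0<v(x_i)\leq1/2$. The above then gives $1+v(x_i)\equiv0\pmod p$. Write $v(x_i)=r/s$ in lowest terms. Then $r<s\leq p-1$, so $r+s=p$ and $s>p/2$. Thus every extension $v$ has ramification index greater than half of the degree $p-1$. It follows that $v$ is unique and totally ramified, and that $s=p-1$ and $r=1$.

The norm of $x_i$ consequently has order $1$ in $k[[y]]$. So $C_a\cap\{x_i=0\}$ has length $1$ for general $a$. This is impossible, because $c\geq2$ and the equations of $C_a$ lie in $(x)^2$.
\end{proof}

\section{Sharpness of the bounds}\label{sex}

\subsection{}\label{ex1}
If the eigenvalues of an automorphism $M$ of a graded vector space in characteristic zero are roots of unity, and its Lefschetz numbers are integers, then $\Lambda(M^p)\equiv\Lambda(M)\pmod p$. Since $\CX_{1,x}$ is empty, (\ref{DL}) forces $p$ to divide $\chi_c(\CX_{p,x})$. This obstruction does not depend on the choice of $\varphi$, and it persists if the cohomology is replaced by its tame part.

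Take $f=z_1^p+z_1^{p+1}$, for which $\mu(f)=p$. The reduced scheme of $\CX_{p,0}$ is the affine space of jets $z_1=t+\cdots$. So $\chi_c(\CX_{p,0})=1$ and (\ref{DL}) fails. For odd $p$ the same holds for $f+z_2^2$, where the additional condition is $2\val(z_2)>p$. By Lemma \ref{susp} we obtain examples in every dimension. Thus the bound in Theorem \ref{A} cannot be improved.

\subsection{}\label{ex2}
Let $f=z_2^p(1+z_1+z_2)$. The coordinates are admissible and $F_1$ consists of $p$ points, so $\dim\tilde H^0(F_1,\Qq_\ell)=p-1$. After extracting $p$-th roots of $t$ and of $1+z_1+z_2$, which does not change \'etale cohomology, $f$ becomes the $p$-th power of a smooth function. So $F_0$ is acyclic, the monodromy is trivial, and $\Lambda(M_0)=1$. But $\CX_{1,0}$ is empty. Hence $p-2$ cannot be replaced by $p-1$ in Theorem \ref{B}, and tameness of the monodromy alone is not sufficient.

\subsection{}
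For $d=1$ the bound of Theorem \ref{C} is sharp, as $f=z_1^p$ shows. For $d=2$, suppose $p=ab-1$ with $a,b\geq2$, and let $f=z_1^az_2+z_1z_2^b$. The group $\Gm$ acts on $\CX_{p,0}$ by
\[
(z_1(t),z_2(t))\longmapsto(\lambda^{1-b}z_1(\lambda t),\lambda^{1-a}z_2(\lambda t)),
\]
with fixed locus the curve $\{f=1\}$. The two monomials of $f$ define a radicial isogeny of $\Gm^2$, which maps this curve onto the line $u+v=1$ in $\Gm^2$. So $\chi_c(\CX_{p,0})=-1$, and (\ref{DL}) fails by \ref{ex1}. With $a=e-1$ and $b=e-2$, this is a counterexample of degree $e$ whenever $p=e^2-3e+1$ is prime, whereas Theorem \ref{C} applies for all $p>e^2-e$.

\end{document}
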